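\documentclass[reprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{The Parton-to-Hadron Map of $J/\psi$ Energy Correlators: A Cubic Suppression Law and an Exact Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relation between the parton-level and hadron-level $J/\psi$ energy correlator is derived analytically. At the parton level, the signal at $\cos\chi>0$ is linear in the energy $\omega$ of the gluon released by the color-octet $c\bar c$ pair. In the Artru--Mennessier area-law string model, we prove that the forward energy of primary hadrons is at most cubic in the released energy. This holds at finite $J/\psi$ momentum, for any number of gluons and any color ordering. For a mass splitting of $0.2$~GeV, $p_T>7$~GeV and $|y|<1$, less than $4.2\%$ of the forward gluon energy survives when the other partons on the string lie along the beams or on the away side. The hadron spectrum of a string with one gluon is given in closed form. In the high-$p_T$ limit, Lorentz invariance extends the cubic law to every scaling hadronization model with a bounded transverse-momentum distribution, including hadron masses and decays. In the same limit the map is triangular on moments and is inverted exactly, so that the charged-hadron spectrum and the gluon fragmentation function determine the parton-level correlator.
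\end{abstract}

\maketitle

\section{Introduction}

Charmonium production gives unusually direct access to color neutralization in Quantum Chromodynamics (QCD), because the $c\bar c$ pair is created at short distances and keeps its identity while it hadronizes \cite{Brambilla}. In nonrelativistic QCD (NRQCD) the pair may be created in a color-octet state, which becomes a $J/\psi$ by emitting soft gluons \cite{BBL}. Cross sections and polarizations sum over this radiation and say little about its energy or direction.

Chen, Liu and Ma proposed to observe the radiation through the quarkonium energy correlator, the energy flow at polar angle $\chi$ in the $J/\psi$ helicity frame \cite{CLM}. Hard radiation is depleted at $\cos\chi>0$. The soft gluon contributes there, per octet event, in proportion to its mean energy. Ee \textit{et al.} have since calculated the complete leading-order correlator in $pp$ collisions, with partons in the final state \cite{Ee}. Copeland, Fleming and Krasnigor have factorized a related correlator in the collinear limit, leaving the soft nonperturbative region open \cite{Copeland}. A preliminary STAR measurement is reviewed in Ref.~\cite{Review}.

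The step from partons to hadrons was examined by Zhang, Yang, Zhang and Zhao with PYTHIA~8 \cite{Zhang}. For $p_T>7$~GeV they found that hadronization lowers the forward correlator by about an order of magnitude. Raising the octet mass splitting from $0.2$ to $0.8$~GeV increased the hadron-level result by up to $60\%$, and color reconnection (CR) changed it by about $10\%$. They judged a direct inversion to the parton level to be unfeasible and recommended a generator calibration. To our knowledge, no analytic law for the suppression and no inversion formula have been given.

The tools needed for this problem are well established. The area law for string breaking is due to Artru and Mennessier \cite{AM}, and the treatment of gluons as kinks to the Lund group \cite{Lund,Sjostrand,AMS}. We also use light-front boosts \cite{KS} and transverse-momentum-dependent fragmentation functions \cite{CS}, which have been applied to near-side energy correlators in Ref.~\cite{LVYZ}. The importance of hadron masses and of boost symmetry for nonperturbative energy flow is known from Refs.~\cite{SW,MST,JLS}.

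In this work these tools are used to show that hadronization changes the power of the gluon energy in the forward correlator from one to three, and to invert the map at high $p_T$. This power is per octet event. It is separate from the phase-space estimate of the soft emission rate in Ref.~\cite{CLM}. Section~II defines the observable and the hadronization models. Section~III contains the results and their derivations, and Section~IV is a summary. No simulation is used.

\section{Theoretical Framework and Hadronization Setup}

\subsection{Definition of the $J/\psi$ Energy Correlator}

Momenta refer to the $J/\psi$ rest frame, with the $z$ axis along the laboratory flight direction. We write $p^+=E+p_z$, and $\bm p_\perp$ is transverse to this axis. The symbols $p_T$, $y$ and $\gamma$ denote the laboratory transverse momentum, rapidity and Lorentz factor of the $J/\psi$, whose mass is $M=3.097$~GeV. The correlator per event and the forward energy are
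\begin{align}
\Sigma(\cos\chi)&=\Big\langle\sum_i\frac{E_i}{M}\,\delta(\cos\chi-\cos\theta_i)\Big\rangle ,\\
E_F&=M\int_0^1\Sigma\;d\cos\chi .
\end{align}
The sum runs over partons or over hadrons, and $E_F$ will always refer to hadrons.

The soft gluon has momentum $k$, energy $\omega$ and polar angle $\theta$. In the transition model used in Ref.~\cite{Zhang}, an octet state of mass $M+\Delta$ decays to $J/\psi+g$, so that
\begin{equation}
\omega=\Delta+\Delta^2/2M .
\end{equation}
The default $\Delta=0.2$~GeV gives $\omega=0.2065$~GeV. Isotropic emission gives $\Sigma_{\rm part}=\omega/2M$. Unless stated otherwise, the distribution of $k$ is arbitrary with bounded $\omega$, so recoil and trigger bias are allowed.

\subsection{Hadronization Models}

At finite $p_T$ we use the area-law model \cite{AM}. On a straight string it is the Lund model with $a=0$, a continuous mass spectrum and no intrinsic transverse momentum. The partons of a string, in color order, define a piecewise linear curve $F(s)$ with future-directed null tangent. A gluon of momentum $k_i$ supplies a segment $k_i/2$. The two end partons are taken to be infinitely energetic and supply half-lines. Adjacent partons are not collinear.

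A point of the world sheet is a pair $u<v$. Candidate breaks form a Poisson process of intensity
\begin{equation}\label{eq:poisson}
2b\,F'(u)\cdot F'(v)\,du\,dv ,
\end{equation}
where $b$ is the Lund area parameter. A candidate is an actual break if its causal past contains no other candidate, that is, none with $[u',v']\subset[u,v]$. The breaks are therefore ordered in $u$ and $v$ simultaneously. Two consecutive breaks produce a primary hadron of momentum
\begin{equation}\label{eq:hadron}
p=\int_I F'\,ds+\int_{I'}F'\,ds ,
\end{equation}
where $I=[u_1,u_2]$ and $I'=[v_1,v_2]$. Reversing the string exchanges the roles of $I$ and $I'$. The expected number of pairs of distinct candidates in a set is the integral over it of the product of the two intensities \cite{LP}.

At high $p_T$ a much wider class of models can be treated. As $p_T\to\infty$ at fixed $y$, the beams and the recoil parton all approach the direction $\bar n=(1,0,0,-1)$, and their energies diverge. We call a model \emph{scaling} if it has three properties:
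\begin{enumerate}
\item It is Lorentz covariant and does not depend on the gluon polarization.
\item In this limit, at fixed $k$, the inclusive spectrum at finite hadron momentum converges, and depends on the other partons only through the ray of $\bar n$.
\item The hadrons of finite momentum share the plus momentum of the gluon, $\sum_i p_i^+=k^+$.
\end{enumerate}
This is Feynman scaling for the gluon jet. Discrete masses, intrinsic transverse momenta and decays are all permitted.

\section{Results and Discussion}

We first locate the color partners of the soft gluon. Fix $0<\beta_0\le1$, and call a parton \emph{backward} if the cosine of its polar angle is at most $-\beta_0$. Boosting the beam that is closer to the $J/\psi$ into the helicity frame gives
\begin{equation}\label{eq:beam}
\cos\theta_B=-\frac{1-\rho\tau}{\sqrt{(1+\rho)(1+\rho\tau^2)}} ,
\end{equation}
with $\rho=M^2/p_T^2$ and $\tau=\tanh|y|$. The other beam, and any massless parton separated from the $J/\psi$ by at least $\pi/2$ in azimuth, makes at least as large a laboratory angle with it. The boost preserves this ordering. For $\rho<1$, Eq.~(\ref{eq:beam}) increases with $\rho$ and $\tau$, and it equals $-0.737$ at $p_T=7$~GeV and $|y|=1$. Throughout the high-$p_T$ bin of Ref.~\cite{Zhang}, all beam-directed and away-side partons are thus backward with $\beta_0=0.73$.

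Our first result concerns any area-law string whose two ends are backward. For any number of gluons, in any color order,
\begin{equation}\label{eq:general}
E_F\le 2b\,\Omega^3,\qquad
\Omega=\sum_i\Big(\omega_i+\frac{k_{iz}}{\beta_0}\Big)_+ ,
\end{equation}
where $(x)_+=\max(x,0)$. Backward gluons do not contribute to $\Omega$, however energetic they are. When the remaining gluons are made soft, their forward energy vanishes linearly, while that of the hadrons vanishes at least cubically.

To prove Eq.~(\ref{eq:general}), parametrize $F$ by energy, so that $F'=(1,\bm n(s))$. The intensity (\ref{eq:poisson}) is then at most $4b\,du\,dv$, and a hadron has energy $E=|I|+|I'|$. Define
\[
\ell(p)=E+p_z/\beta_0,\qquad d\mu=(1+n_z/\beta_0)_+\,ds .
\]
The total mass of $\mu$ is $\Omega/2$. A forward hadron has $p_z>0$, and so
\begin{equation}\label{eq:budget}
E<\ell(p)\le\mu(I)+\mu(I')\le\Omega .
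\end{equation}

Now fix $s$ in a gluon segment, and condition on all candidates with $v\le s$. They determine the last break $(u_1,v_1)$ with $v_1\le s$, and they are independent of the candidates with $v>s$. If the hadron with $s\in I'$ is forward, Eq.~(\ref{eq:budget}) requires a candidate in the triangle
\[
u>u_1,\quad v>s,\quad (u-u_1)+(v-s)<\Omega .
\]
This has probability at most $4b\cdot\Omega^2/2$. Integrating over $d\mu(s)$ shows that the mean sum of $\mu(I')$ over forward hadrons is at most $b\Omega^3$. String reversal gives the same bound for $\mu(I)$. Adding the two and using Eq.~(\ref{eq:budget}) proves Eq.~(\ref{eq:general}).

The mechanism is visible in the proof. A hadron stays forward only if it takes up little momentum from the backward partons. This requires two breaks close together, whose probability is proportional to an area.

The constant is much smaller when all partons on the string except one gluon are backward, as in a leading-order octet event. There are then no forward hadrons if $\cos\theta\le0$. For $\cos\theta>0$, with $r=\cos\theta/\beta_0$ and $\epsilon=1-\beta_0^2$,
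\begin{align}
E_F\le(1+r)\,\omega\Big[&b\omega^2\Big(\frac r3+\frac{\epsilon r^2}{2}\Big)\nonumber\\
&+2b^2\omega^4r^2(1+\epsilon r)^2\Big].\label{eq:single}
\end{align}

For the proof, let the gluon occupy $0\le s\le w$ with $w=\omega/2$. The intensity vanishes if both $u$ and $v$ lie in this segment. It is at most $4b$ if one of them does. It is at most $4b\epsilon$ if neither does, because two backward directions satisfy $\bm n\cdot\bm n'\ge2\beta_0^2-1$. Let $g$ and $g'$ be the lengths of $I$ and $I'$ inside the segment, and let $e=E-g-g'$. A forward hadron has
\begin{equation}\label{eq:e}
e<r(g+g'),\qquad E<\ell(p)\le(1+r)(g+g').
\end{equation}

Consider first forward hadrons with $g=0$. Fix $s\in(0,w)$ and condition as before. There are no candidates with both coordinates in the segment, so $u_1<0$, and $g=0$ then forces $u_2\le0$. By Eq.~(\ref{eq:e}), the second break lies in one of the regions
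\begin{align*}
&s<v_2\le w, && 0<u_2-u_1<rv_2 ,\\
&v_2>w, && 0<u_2-u_1<rw-(v_2-w).
\end{align*}
Their integrated intensities are at most $2br(w^2-s^2)$ and $2b\epsilon r^2w^2$. Integration over $s$ bounds the mean sum of $g'$ by $bw^3(4r/3+2\epsilon r^2)$. The hadrons with $g'=0$ obey the same bound. Multiplying the sum by $1+r$ gives the first term of Eq.~(\ref{eq:single}).

If $g$ and $g'$ are both positive, then $v_1<w$ and $u_2>0$. Hence $e_1=-u_1$ and $e_2=v_2-w$ are positive, and $e_1+e_2\le e<2rw$. Integrating over $u_1<v_1<w$ and $0<u_2<v_2$, the expected number of such pairs of candidates is at most
\begin{align*}
&16b^2\int_{e_1+e_2<2rw}de_1\,de_2\,(w+\epsilon e_1)(w+\epsilon e_2)\\
&\qquad\le 32\,b^2r^2w^4(1+\epsilon r)^2 .
\end{align*}
Here the product was bounded by the square of the arithmetic mean. Each such hadron has $E<(1+r)\omega$. This gives the second term and completes the proof.

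Let $R$ be the ratio of hadronic to partonic forward energy at fixed $\omega$, before acceptance cuts. The right side of Eq.~(\ref{eq:single}) increases with $\cos\theta$. Its uniform average over $0<\cos\theta<1$ therefore bounds $\omega R$ for isotropic emission, and also for any angular density that decreases with $\cos\theta$. For $\beta_0=0.73$ the two polynomial integrals are $0.733$ and $5.71$, so that
\begin{equation}\label{eq:R}
R\le0.74\,b\omega^2+5.8\,b^2\omega^4 .
\end{equation}
The Monash value $b=0.98$~GeV$^{-2}$ \cite{Monash} and $\Delta=0.2$~GeV give $b\omega^2=0.0418$, and hence
\begin{equation}\label{eq:number}
R<0.042 .
\end{equation}
For $\Delta=0.4$~GeV the bound is $R<0.32$. A suppression by more than an order of magnitude, of the kind found numerically in Ref.~\cite{Zhang}, is thus forced in the area-law model at the default mass splitting.

These bounds are stable under CR. Equation~(\ref{eq:number}) holds for every rearrangement that connects the gluon only to backward partons. If several nonbackward gluons share a string, Eq.~(\ref{eq:general}) applies. This covers the two-gluon transition of the $^3S_1^{[8]}$ state in NRQCD, as well as gluons from the shower or the underlying event.

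The proofs actually bound the forward sum of $\ell(p)$. A forward hadron has laboratory energy at most $\gamma\ell(p)$. Multiplied by $\gamma$, Eqs.~(\ref{eq:general}) and (\ref{eq:single}) therefore also bound the forward flow weighted by laboratory transverse momentum. Cuts on the hadrons can only lower it.

For one gluon between two end partons of null directions $n_1$ and $n_2$, the whole spectrum can be found at any $p_T$. Define
\begin{equation}
\lambda=b\,\frac{(k\cdot n_1)(k\cdot n_2)}{2\,n_1\cdot n_2}=\frac{bk_t^2}{4},\qquad
q_i=\frac{\lambda\,n_i}{b\,k\cdot n_i},
\end{equation}
where $k_t$ is the gluon transverse momentum relative to the dipole. Write $p=\alpha q_1+\xi k/2+\alpha'q_2$, with $\alpha,\alpha'\ge0$ and $0\le\xi\le2$, and put $A=\alpha+\alpha'+\alpha\alpha'$. Then
\begin{widetext}
\begin{align}
\frac{dN}{d\alpha\,d\alpha'd\xi}={}&\lambda^2\min(\xi,2-\xi)\,e^{-\lambda A}
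+\lambda\,\Theta(1-\xi)\,e^{-\lambda A}\Big(\frac1{1+\alpha}+\frac1{1+\alpha'}\Big)\nonumber\\
&+\lambda\,\Theta(1-\xi)\Big\{\delta(\alpha')\big[{\rm E}_1(\lambda\alpha\xi)-{\rm E}_1(\lambda\alpha)\big]+(\alpha\leftrightarrow\alpha')\Big\}
+\lambda e^{\lambda}\,{\rm E}_1\big(\lambda(1+A)\big)\,\delta(\xi),\label{eq:spectrum}
\end{align}
\end{widetext}
where ${\rm E}_1(z)=\int_z^\infty e^{-t}dt/t$ and the endpoint delta functions have unit weight.

To derive this, take $F'=q_1$, $k/2$ and $q_2$ on $s<0$, $0<s<1$ and $s>1$. The intensity is $\lambda$ in the three regions
\[
{\rm L}:\,u<0<v<1,\qquad {\rm R}:\,0<u<1<v,
\]
and ${\rm C}:\,u<0,\ v>1$, and it is zero elsewhere. Two candidates with $u_1<u_2$ and $v_1<v_2$ are consecutive breaks exactly when no other candidate has $[u,v]\subset[u_1,v_2]$. Indeed, such a candidate would contain a break in its past, or be one, and that break would either preempt one of the two or lie between them. By Eq.~(\ref{eq:poisson}), the probability that there is none is $\exp\{-b[F(v_2)-F(u_1)]^2\}$.

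For an LR pair this probability is $e^{-\lambda A}$. Here $\xi=u_2+1-v_1$ is a sum of two variables uniform on $(0,1)$, which gives the first term. For LC, LL and CC pairs, integration over the unobserved coordinates gives, respectively,
\begin{align*}
&\lambda^2\int_\alpha^\infty da\;e^{-\lambda(a+\alpha'+a\alpha')},\\
&\lambda^2\int_\xi^1dv_2\int_\alpha^\infty da\;e^{-\lambda av_2},\\
&\lambda^2\int_\alpha^\infty da\int_{\alpha'}^\infty da'\;e^{-\lambda(a+a'+aa')},
\end{align*}
with $a=-u_1$ and $a'=v_2-1$. Together with the mirror pairs CR and RR, these are the other three terms. As a check, the first three terms contribute $P$, $1-P$ and $1$ to $\langle\sum\xi\rangle$, where $P=\lambda e^\lambda{\rm E}_1(\lambda)$. The total is $2$, as momentum conservation requires.

Equation~(\ref{eq:spectrum}) shows how scaling sets in. When $n_1,n_2\to\bar n$, the parameter $\lambda$ diverges. The mean number of breaks in C is $e^\lambda{\rm E}_1(\lambda)<1/\lambda$, so the second and fourth terms contain fewer than $2/\lambda$ hadrons. In the other terms put $Y=\lambda(\alpha+\alpha')$. The limit is
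\begin{align}
p&=\frac{\xi k}{2}+\frac{Y\bar n}{bk^+},\nonumber\\
\frac{dN}{d\xi\,dY}&=2\Theta(1-\xi)\big[{\rm E}_1(Y\xi)-{\rm E}_1(Y)\big]\nonumber\\
&\quad+\min(\xi,2-\xi)\,Ye^{-Y}.\label{eq:limit}
\end{align}
A hadron is forward if $Y<\frac12b\xi\omega^2c(1+c)$, where $c=\cos\theta>0$. At small $Y$ the density is $2\Theta(1-\xi)\ln(1/\xi)+O(Y)$. Integrating the energy over the forward region gives
\begin{equation}\label{eq:sharp}
E_F=\frac{b\omega^3}{36}\,c(1+c)(2+c)+O(b^2\omega^5).
\end{equation}
For isotropic emission this means $R=b\omega^2/16+O(b^2\omega^4)$. The third power in the bounds above is therefore optimal.

We now leave the area law and consider an arbitrary scaling model. The ray of $\bar n$ is preserved by boosts along $z$, by rotations about $z$, and by the light-front boosts $\bm p_\perp\to\bm p_\perp+p^+\bm a$ at fixed $p^+$. These transformations bring any gluon momentum with $k^+>0$ to one fixed vector along $+z$. They leave invariant
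\begin{equation}
x=p^+/k^+,\qquad j=|\bm p_\perp-x\bm k_\perp| .
\end{equation}
The spectrum of each species $h$ must then have the form
\begin{equation}\label{eq:D}
dN_h=D_h(x,j)\,dx\,d^2j,\qquad 0<x\le1 ,
\end{equation}
with the same $D_h$ for every $k$. A gluon of $0.2$~GeV in the $J/\psi$ frame is thus described by the fragmentation function of an energetic gluon in the same model. Since $d^3p/E=dx\,d^2j/x$, the exact map is
\begin{equation}\label{eq:map}
\Sigma_{\rm had}=\frac1M\sum_h\Big\langle\int d\phi\int d|\bm p|\;\bm p^2\,x\,D_h(x,j)\Big\rangle ,
\end{equation}
where $\bm p$ has angles $(\chi,\phi)$ and the average is over $k$. From here on $\sum_h$ runs over any detected set of species, such as charged hadrons after decays.

Assume that the constant
\begin{equation}
\Lambda^{-2}=\pi\sum_h\int_0^1dx\,x^3\sup_jD_h(x,j)
\end{equation}
is finite. Then the cubic law holds at every angle in the forward hemisphere:
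\begin{equation}\label{eq:point}
\Sigma_{\rm had}(\cos\chi)\le\frac{2\,\langle(k^+)^3\rangle}{M\Lambda^2(1+\cos\chi)^3},\qquad\cos\chi\ge0 .
\end{equation}
To see this, let $\nu$ be the hadron speed and $C=\cos\chi\ge0$. At fixed angle,
\[
(p^+)^2dp^+=\frac{(1+\nu C)^2(\nu+C)}{\nu^2}\,\bm p^2d|\bm p| .
\]
The prefactor is at least $(1+C)^3$, because $1+\nu C\ge\nu(1+C)$ and $(1+\nu C)(\nu+C)\ge\nu(1+C)^2$. Inserting this in Eq.~(\ref{eq:map}), setting $p^+=xk^+$ and replacing $D_h$ by its supremum gives Eq.~(\ref{eq:point}). This result complements the area-law bounds, for which $D_h\propto\delta^2(\bm j)$.

For isotropic emission at fixed $\omega$ one has $\langle(k^+)^3\rangle=2\omega^3$, and so
\begin{equation}\label{eq:ratio}
\Sigma_{\rm had}(1)/\Sigma_{\rm part}(1)\le\omega^2/\Lambda^2 .
\end{equation}
Define the fragmentation moments
\begin{equation}
D_{N,n}=\sum_h\int dx\,d^2j\;x^Nj^{2n}D_h(x,j).
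\end{equation}
If the $j$ dependence is a Gaussian with a fixed $\langle j^2\rangle=\sigma^2$, then $\Lambda^{-2}=D_{3,0}/\sigma^2$, where $D_{3,0}\le1$. As an illustration, take the primary-hadron width $\sigma^2=2(0.335~{\rm GeV})^2$ \cite{Monash}. The right side of Eq.~(\ref{eq:ratio}) is then $0.19\,D_{3,0}$ at $\Delta=0.2$~GeV. The distribution of $x=\xi/2$ in Eq.~(\ref{eq:limit}) has $D_{3,0}=5/24$, which gives $0.04$.

The mass splitting also controls which species can appear. In any scaling model, a forward hadron satisfies
\begin{equation}
m_h<p^+\le2\omega .
\end{equation}
The four splittings scanned in Ref.~\cite{Zhang} give $2\omega=0.41$, $0.85$, $1.32$ and $1.81$~GeV. At the first value, pions are the only hadrons that the gluon can send forward. Kaons are allowed from the second value on, and nucleons from the third.

The angular dependence is simplest if each hadron is replaced by the null vector with the same $p^+$ and $\bm p_\perp$. At large $\gamma$ this amounts to treating tracks as massless before the boost, in the spirit of the mass schemes of Ref.~\cite{SW}. Call the resulting correlator $\widetilde\Sigma$. With $\bm\zeta=\bm p_\perp/p^+$ one has $|\bm\zeta|=\tan(\chi/2)$, the energy weight is $xk^+/(1+\cos\chi)$, and
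\[
d^2j=(xk^+)^2\,d^2\zeta=\frac{(xk^+)^2\,d\cos\chi\,d\phi}{(1+\cos\chi)^2}.
\]
Equation~(\ref{eq:D}) then gives, for all $\chi<\pi$,
\begin{align}
\widetilde\Sigma&=\frac{\int d\phi\,\big\langle(k^+)^3J(|k^+\bm\zeta-\bm k_\perp|)\big\rangle}{M(1+\cos\chi)^3},\label{eq:tilde}\\
J(\kappa)&=\sum_h\int_0^1dx\,x^3D_h(x,x\kappa).
\end{align}
If $J$ is continuous and nonzero at the origin, the numerator approaches $2\pi J(0)\langle(k^+)^3\rangle$ for soft gluons at fixed $\chi$. The shape is then $(1+\cos\chi)^{-3}$ for every angular distribution of the gluon. At this order, different single-gluon transitions differ only in normalization. For massless hadrons with a Gaussian $j$ dependence, this limit saturates Eq.~(\ref{eq:point}).

The higher orders can be given explicitly for isotropic emission with any energy spectrum. Suppose that $J=\sum_nJ_n\kappa^{2n}$ is entire, and put $t=\tan^2(\chi/2)$. Then
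\begin{align}
\widetilde\Sigma=\frac{2\pi}{M(1+\cos\chi)^3}\sum_{n\ge0}&\frac{n!\,(n+3)!}{(2n+4)!}\,J_n\big\langle(2\omega)^{2n+3}\big\rangle\nonumber\\
&\times P_n^{(0,3)}(1+2t),\label{eq:jacobi}
\end{align}
where the Jacobi polynomials are
\[
P_n^{(0,3)}(1+2t)=\sum_{l=0}^n\frac{n!\,(n+l+3)!}{(n-l)!\,(n+3)!\,(l!)^2}\,t^l .
\]
The derivation uses the planar identity
\begin{equation}\label{eq:azimuth}
\int\frac{d\phi}{2\pi}\,|\bm a+\bm a'|^{2n}=\sum_{l=0}^n\binom nl^2|\bm a|^{2l}|\bm a'|^{2n-2l},
\end{equation}
which follows by writing the vectors as complex numbers and expanding. For isotropic emission, $t'=\tan^2(\theta/2)$ has density $(1+t')^{-2}$, and $k^+=2\omega/(1+t')$. The $n$th term of the azimuthal average in Eq.~(\ref{eq:tilde}) is therefore
\[
J_n\big\langle(2\omega)^{2n+3}\big\rangle\sum_l\binom nl^2t^l\int_0^\infty\frac{t'^{\,n-l}\,dt'}{(1+t')^{2n+5}} .
\]
The integral equals $(n-l)!\,(n+l+3)!/(2n+4)!$, which gives Eq.~(\ref{eq:jacobi}). Termwise integration is allowed because the argument of $J$ is bounded.

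We finally turn to the inversion. Define the hadronic and partonic moments
\begin{equation}
H_{N,n}=\Big\langle\sum_i(p_i^+)^Np_{i\perp}^{2n}\Big\rangle,\quad
G_{N,n}=\big\langle(k^+)^Nk_\perp^{2n}\big\rangle ,
\end{equation}
for integers $N\ge1$ and $n\ge0$, and assume that the $D_{N,n}$ are finite. The hadronic sum refers to the limiting spectrum (\ref{eq:D}), which excludes the recoil and beam fragments at $\chi\to\pi$. The moments are linear in the spectrum, so an independent underlying event can be subtracted from them.

Substitute $p^+=xk^+$ and $\bm p_\perp=x\bm k_\perp+\bm j$, and average over the direction of $\bm j$ with Eq.~(\ref{eq:azimuth}). This gives $H_{N,n}=\sum_{l\le n}\binom nl^2D_{N+2l,n-l}\,G_{N,l}$. The system is triangular with a positive diagonal, and its solution is
\begin{equation}\label{eq:inverse}
G_{N,n}=\frac{H_{N,n}-\sum_{l<n}\binom nl^2D_{N+2l,n-l}\,G_{N,l}}{D_{N+2n,0}} .
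\end{equation}

The $G_{N,n}$ are all the moments of the $k^+$-weighted gluon distribution in the variables $(k^+,k_\perp^2)$. This distribution has compact support, so the Weierstrass theorem shows that its moments determine it. Moreover, $\tan(\theta/2)=k_\perp/k^+$ and $2\omega=k^++k_\perp^2/k^+$. Equation~(\ref{eq:inverse}) therefore fixes the joint distribution of $\omega>0$ and $\theta<\pi$, and with it the entire soft parton-level correlator at $\chi<\pi$. No model of the octet transition is needed.

The lowest moments require very little knowledge of $D_h$. If the emission is symmetric under $\theta\to\pi-\theta$, then
\begin{equation}\label{eq:sumrule}
\langle\omega\rangle=\frac{H_{1,0}}{D_{1,0}}=\frac{M}{D_{1,0}}\int_{-1}^1(1+\cos\chi)\,\widetilde\Sigma\;d\cos\chi ,
\end{equation}
where $D_{1,0}$ is the momentum fraction carried by the detected species. The term linear in $\omega$, which is absent at $\cos\chi>0$, has moved to the backward hemisphere.

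The same symmetry gives $G_{3,0}=2\langle\omega^3(1+P_2)\rangle$ and $3G_{1,1}=2\langle\omega^3(1-P_2)\rangle$, with $P_2=(3\cos^2\theta-1)/2$. The factor $D_{3,0}$ cancels in the ratio, and
\begin{equation}\label{eq:quad}
\frac{\langle\omega^3P_2\rangle}{\langle\omega^3\rangle}=\frac{H_{3,0}-3H'}{H_{3,0}+3H'},\quad
H'=H_{1,1}-\frac{D_{1,1}}{D_{1,0}}H_{1,0}.
\end{equation}
The anisotropy of the emission, which vanishes for the $^1S_0^{[8]}$ channel \cite{CLM}, is thus recovered with a single hadronization parameter, the momentum-weighted mean of $j^2$.

For isotropic emission, the one-dimensional correlator $\widetilde\Sigma$ alone determines the energy spectrum, provided that every $J_n$ is nonzero. This is the case for a Gaussian, where $J_n=(-1)^nD_{2n+3,0}/(\pi\,n!\,\sigma^{2n+2})$. The series in Eq.~(\ref{eq:jacobi}) converges absolutely for all $t>0$, and its polynomials have positive coefficients. It therefore converges locally uniformly to an entire function of $t$, which is fixed by its values on any angular interval. The polynomials are orthogonal on $-1\le t\le0$ with weight $(1+t)^3$, so every $\langle\omega^{2n+3}\rangle$ is fixed. These moments determine the spectrum at $\omega>0$, since polynomials in $\omega^2$ are dense. The parton-level correlator of isotropic emission, by contrast, contains only $\langle\omega\rangle$. This is a uniqueness statement. Analytic continuation and high moments amplify errors, and Eqs.~(\ref{eq:sumrule}) and (\ref{eq:quad}) are better suited to data.

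The two groups of results have different ranges of validity. Equations~(\ref{eq:general})--(\ref{eq:spectrum}) hold at finite $p_T$, for the primary hadrons of long area-law strings. They are not bounds on PYTHIA output, where transverse kicks and decays can also send hadrons forward. The $60\%$ and $10\%$ variations in Ref.~\cite{Zhang} involve the full event and are not calculated here.

Equations~(\ref{eq:D})--(\ref{eq:quad}) include transverse kicks and decays. They assume scaling, and they assume that no other resolved gluon on the string stays at a finite angle from $\bar n$. Perturbative scaling violations are not included. In the area-law model, scaling requires $\lambda\gg1$. A gluon at $\theta=0$ connected to the two beams, with $y=0$ and $\Delta=0.2$~GeV, has $\lambda\approx0.3$ at $p_T=8$~GeV and $\lambda\approx11$ at $p_T=50$~GeV. At this mass splitting the inversion is therefore a result for LHC momenta. All statements concern direct production, and decay products from feed-down must be added separately.

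\section{Summary}

The effect of hadronization on the soft part of the $J/\psi$ energy correlator has been derived analytically. In the area-law string model, the forward energy of primary hadrons is bounded by the cube of the energy of the nonbackward gluons, for any color ordering, and the third power is attained. For a mass splitting of $0.2$~GeV, $p_T>7$~GeV and $|y|<1$, this forces a suppression by more than a factor of $20$ for a gluon connected to beam-directed and away-side partons.

At high $p_T$, Lorentz invariance expresses the parton-to-hadron map of any scaling model through its gluon fragmentation function. This yields a pointwise cubic bound, mass thresholds, and a universal angular shape in the soft limit. The map is invertible, and the mean energy and the anisotropy of the soft emission follow from three hadronic moments. A measurement aimed at these quantities should include the backward hemisphere, where the signal linear in the gluon energy resides.

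\begin{thebibliography}{99}
\bibitem{Brambilla} N.~Brambilla \textit{et al.}, Eur. Phys. J. C \textbf{71}, 1534 (2011).
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten, and G.~P.~Lepage, Phys. Rev. D \textbf{51}, 1125 (1995).
\bibitem{CLM} A.-P.~Chen, X.~Liu, and Y.-Q.~Ma, Shedding light on hadronization by quarkonium energy correlator, arXiv:2405.10056.
\bibitem{Ee} J.-H.~Ee, C.~Lee, B.~Me\c{c}aj, H.~Pereira Da Costa, and B.~Sayki, Quarkonium energy correlators in proton-proton collisions: Analytic calculation and angular-momentum hierarchy, arXiv:2611.31445.
\bibitem{Copeland} M.~Copeland, S.~Fleming, and T.~Krasnigor, Quarkonium fragmenting energy correlators, arXiv:2612.17840.
\bibitem{Review} X.~Liu, I.~Moult, and H.~X.~Zhu, Imaging confinement, matter, and spin: A review of applications of energy correlators in nuclear physics, arXiv:2612.00729.
\bibitem{Zhang} J.-P.~Zhang, Q.~Yang, W.-C.~Zhang, and Y.-J.~Zhao, The hadronization impact on $J/\psi$ energy correlators: A Pythia8 study from partonic to hadronic observables, arXiv:2601.05658.
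\bibitem{AM} X.~Artru and G.~Mennessier, Nucl. Phys. B \textbf{70}, 93 (1974); X.~Artru, Phys. Rep. \textbf{97}, 147 (1983).
\bibitem{Lund} B.~Andersson, G.~Gustafson, G.~Ingelman, and T.~Sj\"ostrand, Phys. Rep. \textbf{97}, 31 (1983).
\bibitem{Sjostrand} T.~Sj\"ostrand, Nucl. Phys. B \textbf{248}, 469 (1984).
\bibitem{AMS} B.~Andersson, S.~Mohanty, and F.~S\"oderberg, Eur. Phys. J. C \textbf{21}, 631 (2001).
\bibitem{KS} J.~B.~Kogut and D.~E.~Soper, Phys. Rev. D \textbf{1}, 2901 (1970).
\bibitem{CS} J.~C.~Collins and D.~E.~Soper, Nucl. Phys. B \textbf{194}, 445 (1982).
\bibitem{LVYZ} X.~Liu, W.~Vogelsang, F.~Yuan, and H.~X.~Zhu, Universality in the near-side energy-energy correlator, arXiv:2410.16371.
\bibitem{SW} G.~P.~Salam and D.~Wicke, J. High Energy Phys. 05 (2001) 061.
\bibitem{MST} V.~Mateu, I.~W.~Stewart, and J.~Thaler, Power corrections to event shapes with mass-dependent operators, arXiv:1209.3781.
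\bibitem{JLS} B.~Jiang, K.~Lee, and I.~W.~Stewart, Multi-point probes of hadronization with energy correlators, arXiv:2612.35626.
\bibitem{LP} G.~Last and M.~Penrose, \textit{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap.~4.
\bibitem{Monash} P.~Skands, S.~Carrazza, and J.~Rojo, Eur. Phys. J. C \textbf{74}, 3024 (2014).
\end{thebibliography}

\end{document}
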